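\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\ti}{\tilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\scn}{{\rm sc}}

\begin{document}

\title[Loops over curves]{Loops over curves and the normality of affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

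Affine Schubert varieties can be defined in two ways. In Kac-Moody theory they
are orbit closures in the projective space of a highest weight module, and their
normality is a theorem of Kumar [Ku], Mathieu [Ma] and Littelmann [Li]. In
algebraic geometry they are orbit closures in a quotient of a loop group. This
second definition is the one needed for moduli of bundles and for local models of
Shimura varieties, and it is the subject of this paper.

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let
$G$ be a connected reductive group over $K=k((t))$, with a parahoric group scheme
$P$ over $\O_K=k[[t]]$. On $k$-algebras we have the functors
\[
LG(A)=G(A((t))),\qquad L^+P(A)=P(A[[t]]),
\]
and the affine flag variety $\F_P=LG/L^+P$. By a \emph{Schubert variety} we mean
the reduced closure in $\F_P$ of an orbit of $L^+B$, where $B$ is an Iwahori group
scheme with $L^+B\subset L^+P$. The closures of the $L^+P$-orbits are among these.
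We say that a variety $S$ has \emph{rational singularities} if it has a resolution
$\pi:D\to S$ with $\pi_*\O_D=\O_S$ and $R^j\pi_*\O_D=R^j\pi_*\omega_D=0$ for
$j>0$. By duality, $S$ is then Cohen-Macaulay.

Our purpose is to give a short proof of the following theorem. Here and below,
conditions on $p$ are vacuous when $p=0$.

\begin{thm}\label{main}
Assume that $p\nmid\#\pi_1(G_{\rm der})$. Then every Schubert variety in $\F_P$ is
normal and has rational singularities. If $p>0$, it is Frobenius split,
compatibly with the Schubert varieties contained in it.
\end{thm}

For $G$ split and simply connected this was proved by Faltings [Fa]. For tamely
ramified $G$ it is the main theorem of Pappas and Rapoport, [P-R], Thm.~8.4. Their
proof lifts the loop group to the Witt vectors and compares the generic fiber with
the Kac-Moody flag variety. Fakhruddin, Haines, Louren\c co and Richarz [FHLR]
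extended this method to wild groups, apart from odd unitary groups when $p=2$.
Louren\c co [Lo] then found a proof in characteristic $p$ which covers all groups.
The hypothesis on $\pi_1$ cannot be omitted, by [HLR].

The same method gives a second result with little extra work.

\begin{thm}\label{red}
Assume that $G$ is semi-simple and that $p\nmid\#\pi_1(G)$. Then $LG$ and $\F_P$
are reduced ind-schemes.
\end{thm}

In the tame case this is [P-R], Thm.~6.1; for the general case see [Lo].

We now describe the argument, for $G$ simply connected. As in [Ma], [Fa] and the
later proofs, one first shows that the normalizations $\ti S_w$ of the Schubert
varieties embed into one another. The real difficulty is to prove that
$\ti S_w=S_w$. We observe that this can be tested on singular curves in $S_w$: it
suffices that each of them lifts to some $\ti S_{w'}$. A family of loops over a
\emph{normal} base lifts automatically. So everything follows from this statement
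(Proposition \ref{key}):
\begin{quote}
\emph{A loop over a noetherian local ring of dimension at most one is the
specialization of a loop over a normal domain.}
\end{quote}
Since a curve can be moved off any subset of codimension two, such a loop is a
product of constant loops, unipotent loops and loops in groups of rank one. In
rank one we are left with the single equation $x\beta+y\alpha=1$, and a dimension
count finishes the proof.

The closest earlier work is [Lo], which also reduces to rank one. There the
reduction goes through a Serre presentation of the topological algebra of
distributions of $LG$, and $SU_3$ is handled by means of the Beilinson-Drinfeld
Grassmannian and local models. We use none of these, nor any Kac-Moody theory or
lifting to characteristic zero, and we make no distinction between tame and wild
groups. The test on curves, Proposition \ref{key} and the treatment of $SU_3$ seem
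to be new. The other ingredients have antecedents, although we prove them all. The
dimension count for $SL_2$ is essentially that of [Zh], Lemma B.4, and [Lo],
\S 2.3. The factorization of loops is a form of surjective stability for $K_1$,
comp.~Bass [Ba] and Stein [St]. Our Frobenius splitting is an elementary version of
the induction by inversion of adjunction of Bhatt [Bh] and Cass-Louren\c co [C-L].

The paper is organized as follows. Section \ref{flags} collects the standard facts
which we take for granted, and section \ref{reduction} contains the reduction to
simply connected groups. In section \ref{split} we study the normalized Schubert
varieties. Section \ref{loops}, which is independent of the preceding ones, proves
the statement displayed above. The two theorems are deduced in section
\ref{proofmain}.

\section{Affine flag varieties and Demazure varieties}\label{flags}

We recall the foundations; see [B-T], \S\S 1.7, 4.4, 4.6, 5.2 for the group
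theory and [Ri1], \S\S 1--3, [Ri2], \S 1 for the geometry, which in this generality
originates in [P-R]. Nothing in this section concerns singularities.

\subsection{}\label{1a}
By Steinberg's theorem $G$ is quasi-split. Choose a maximal split torus whose
apartment contains the alcove of $B$. Its centralizer $T$ is a maximal torus, with
connected N\'eron model $\T$. If $G$ is simply connected, then $T$ is induced. For
each non-divisible relative root $a$, the root group $U_a$ has a smooth model
$\mathcal U_a\subset P$. The group $P(\O_K)$ is generated by $\T(\O_K)$ and the
$\mathcal U_a(\O_K)$, and
\begin{equation}\label{lie}
\Lie P=\Lie\T\oplus\bigoplus\nolimits_a\Lie\mathcal U_a .
\end{equation}
We will use the \emph{extension principle} ([B-T], 1.7): a morphism between the
generic fibers of smooth affine $\O_K$-schemes extends over $\O_K$ if it takes
$\O_K$-points to $\O_K$-points.

The sheaf $\F_P$ is an ind-projective ind-scheme, and $LG\to\F_P$ is an
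$L^+P$-torsor for the \'etale topology. In particular $LG(A)\to\F_P(A)$ is
surjective for $A$ strictly henselian. We write $\F=\F_B$. The projection
$\F\to\F_P$ is smooth and proper; its fiber $L^+P/L^+B$ is the flag variety of the
reductive quotient of the special fiber of $P$.

\subsection{}\label{1b}
Let $G$ be semi-simple and simply connected. Then $P(\O_K)$ is the full stabilizer
of its facet, and $B(\O_K)$ is the Borel subgroup of a Tits system in $G(K)$, with
affine Weyl group $W$. Every point of $\F$, closed or not, lies in exactly one of
the $L^+B$-orbits $C_w$, $w\in W$. These are smooth, and their closures are the
Schubert varieties $S_w=\bigcup_{v\leq w}C_v$. A simple reflection $s$ defines a
parahoric $P_s$ with $L^+P_s/L^+B\simeq{\bf P}^1$. We call the fibers of
$\F\to\F_{P_s}$ \emph{lines of type $s$}. Such a line consists of one point of some
$C_v$ and an affine line in $C_{vs}$, where $v<vs$.

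To a word $\ti w=(s_1,\dots,s_n)$ in the simple reflections one attaches the
Demazure variety
\[
D=D(\ti w)=L^+P_{s_1}\times^{L^+B}\cdots\times^{L^+B}L^+P_{s_n}/L^+B ,
\]
with the product morphism $\pi:D\to\F$. Dropping the last factor gives a
${\bf P}^1$-bundle $f:D\to D'=D(s_1,\dots,s_{n-1})$, and $\pi$ maps each fiber of
$f$ isomorphically onto a line of type $s_n$. Thus $D$ is smooth and projective.
Let $X_i\subset D$ be the locus where the $i$-th coordinate lies in $L^+B$. Then
$X_n\simeq D'$ is a section of $f$, and the other $X_i$ are pulled back from $D'$.
Hence $\partial=\sum X_i$ has simple normal crossings. The intersections of the
$X_i$ are the Demazure varieties of the subwords of $\ti w$. The group $L^+B$ acts
on $D$ through a connected solvable algebraic group.

Each Schubert variety $S\subset\F_P$ is the image of an $S_w$ with $w$ of minimal
length in its coset modulo the Weyl group of $P$. If $\ti w$ is a reduced word for
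$w$, we call $D(\ti w)\to S$ a \emph{Demazure resolution}. In this case
$D\smallsetminus\partial$ is a single $L^+B$-orbit, and it maps isomorphically onto
the open orbit of $S$. (It maps bijectively by the axioms of a Tits system. The map
is separable since the $n$ affine roots which are positive on the base alcove and
negative on the $w$-translate of the facet of $P$ give independent tangent vectors
at $w$.)

\section{Reduction to the simply connected case}\label{reduction}

Let $\phi:G_\scn\to G$ be the simply connected cover of $G_{\rm der}$, and let
$T_\scn$, $B_\scn$, $P_\scn$ correspond to $T$, $B$, $P$. By the extension
principle $\phi$ extends to $P_\scn\to P$, and this identifies the group schemes
$\mathcal U_a$ on the two sides. We obtain an $LG_\scn$-equivariant morphism
$\iota:\F_{P_\scn}\to\F_P$.

\begin{prop}\label{sc}
If $p\nmid\#\pi_1(G_{\rm der})$, then every Schubert variety in $\F_P$ is a
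translate of the isomorphic image under $\iota$ of a Schubert variety in
$\F_{P_\scn}$. This identification respects Schubert subvarieties.
\end{prop}

\begin{proof}
As $P_\scn(\O_K)$ is the stabilizer of its facet, $\iota$ is injective on
$k$-points. We claim that it is injective on tangent spaces. By homogeneity it
suffices to consider the map $\Lie G_\scn/\Lie P_\scn\to\Lie G/\Lie P$, and by
(\ref{lie}) only the tori matter. Let $K'$ be a finite Galois extension splitting
$T$, and set $X_\scn=X_*(T_\scn)$, $X=X_*(T)$. The extension principle gives
$\T\to\Res_{\O_{K'}/\O_K}(X\otimes{\bf G}_m)$, and $\T_\scn$ is a product of Weil
restrictions of ${\bf G}_m$. Therefore
\[
\Lie\T\subset X\otimes\O_{K'},\qquad
\Lie\T_\scn=\Lie T_\scn\cap(X_\scn\otimes\O_{K'}).
\]
The torsion subgroup of $X/X_\scn$ is $\pi_1(G_{\rm der})$, whose order is
invertible in $k$. So $X_\scn\otimes\O_{K'}$ is a direct summand of
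$X\otimes\O_{K'}$, and an element of $\Lie T_\scn$ which maps into $\Lie\T$ lies in
$\Lie\T_\scn$. This proves the claim. It follows that $\iota$ restricts to a closed
immersion on each projective subvariety.

The group $G_\scn(K)$ is transitive on alcoves. Hence each $L^+B$-orbit in $\F_P$
contains the class of an element $\tau\phi(\dot w)$, where $\tau\in G(K)$ stabilizes
the base alcove and $\dot w\in G_\scn(K)$ normalizes $T_\scn$. Now $\tau$ normalizes
$B(\O_K)=\phi(B_\scn(\O_K))\,\T(\O_K)$, and $\phi(\dot w)$ normalizes
$\T(\O_K)\subset P(\O_K)$. So this orbit is the $\tau$-translate of the image of the
$L^+B_\scn$-orbit of $\dot w$. Taking closures gives the result.
\end{proof}

\section{Frobenius splitting and the normalized Schubert varieties}\label{split}

In this section $G$ is semi-simple and simply connected, and we use the notation of
\ref{1b}.

\subsection{}\label{3a}
Since $X_n$ is $f$-ample, induction on $n$ shows that $D$ has an ample divisor
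$H_D=\sum a_iX_i$ with all $a_i>0$. We set
\[
E=f^*H_{D'},\qquad M=-K_D-\partial .
\]
Thus $E$ is a positive combination of $X_1,\dots,X_{n-1}$.

\begin{lemma}\label{nef}
The divisor $M$ is nef and $f$-ample.
\end{lemma}

\begin{proof}
Let $\Gamma_j=\bigcap_{i\neq j}X_i=L^+P_{s_j}/L^+B$. A divisor class on $D$ is
determined by its degrees on these curves. Indeed, $\Gamma_n$ is a fiber of $f$, so
a class of degree zero on $\Gamma_n$ comes from $D'\simeq X_n$, and we can use
induction. By adjunction $M\cdot\Gamma_j=2-1=1$. In particular $M$ is $f$-ample.

Consider the family over $D$ of the lattices $\Ad(g)\Lie B\subset\Lie G$, where $g$
is the product of the coordinates. Choose lattices $\Lambda'\subset\Lambda$ between
which all of them lie, with $\Lie P_{s_j}\subset\Lambda$ for all $j$. The spaces
$\Lambda/\Ad(g)\Lie B$ form a vector bundle $\mathcal Q$ on $D$, a quotient of the
trivial bundle with fiber $\Lambda/\Lambda'$. On $\Gamma_j$, the subbundle with
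fibers $\Lie P_{s_j}/\Ad(g)\Lie B$ is the tangent bundle of $\Gamma_j$, and the
quotient by it is trivial. So $\det\mathcal Q$ has degree $2$ on each $\Gamma_j$.
Hence $\O(2M)\simeq\det\mathcal Q$ is globally generated.
\end{proof}

\subsection{}
Suppose that $p>0$, let $F$ be the absolute Frobenius and let $q=p^e$. On a smooth
variety, duality identifies the $\O$-linear maps $F^e_*\O\to\O$ with the sections
of $\omega^{1-q}$. Such a map preserves the ideal of a smooth divisor $X$ if and
only if the section vanishes to order at least $q-1$ along $X$. The induced map on
$X$ then corresponds to the restriction of the section of $\omega(X)^{1-q}$ to $X$
(comp.~[B-K], \S 1.3).

\begin{prop}\label{fsplit}
If $p>0$, then $D$ has a Frobenius splitting compatible with $X_1,\dots,X_n$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma \ref{nef} there is
$m>0$ such that $cM+mE$ is ample for all $c\geq1$. Write $mE=\sum_{i<n}c_iX_i$, and
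fix $c$ prime to $p$ with $c>pc_i$ for all $i$. By Serre vanishing we can choose
$q=p^e=rc+1$, with $r$ a large integer, such that
\begin{equation}\label{serre}
H^1(D,\O((q-1)M+rmE-X_n))=0 .
\end{equation}

By induction $X_n$ has a splitting compatible with the $X_i\cap X_n$, $i<n$. Its
$e$-th iterate is a section of $\O((q-1)M)|_{X_n}$. We regard it as a section of
$\O((q-1)M+rmE)|_{X_n}$ and extend it to $D$ by (\ref{serre}). The result is a map
$\psi:F^e_*\O_D\to\O_D$ whose section vanishes along $(q-1)\partial-rmE$. We have
$\psi(1)=1$, since $\psi(1)$ is a constant and equals $1$ on $X_n$.

Now $\varphi(a)=\psi(a^{q/p})$ defines a splitting $F_*\O_D\to\O_D$. As $rc_i<q/p$,
the section of $\psi$ vanishes to order at least $q-q/p$ along each $X_i$. So if $x$
is a local equation of $X_i$, we can write $\psi(a)=\psi_0(x^{q-q/p}a)$ locally, and
$\varphi(xa)=\psi_0(x^qa^{q/p})=x\,\psi_0(a^{q/p})$ as required.
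\end{proof}

\subsection{}
We return to arbitrary $p\geq0$. The use of ample divisors supported on $\partial$
in the next two statements is standard, comp.~[B-K], Ch.~3, and [LRT].

\begin{lemma}\label{van}
Let $\rho:D\to Y$ be a morphism to a projective variety and let $H=\sum h_iX_i$ be
$\rho$-ample, with all $h_i\neq0$. Let $X_-$ be the sum of the $X_i$ with $h_i<0$.
Then $R^j\rho_*\O(-X_-)=0$ for $j>0$. If $X_-=\partial$, then also
$R^j\rho_*\omega_D=0$ for $j>0$.
\end{lemma}

\begin{proof}
Let $p>0$. Fix $m>0$ such that $\O(mH)$ and $\omega_D(mH)$ have no higher direct
images. The $e$-th iterate of $\varphi$ preserves $\O(-\partial)$, so it splits
$\O\to F^e_*\O(Z)$ whenever $0\leq Z\leq(q-1)\partial$. For large $q$ we may take
$Z=qX_-+mH$. Twisting by $-X_-$, we see that $\O(-X_-)$ is a direct summand of
$F^e_*\O(mH)$. If $X_-=\partial$ we may also take $Z=-mH$. Applying
$\mathcal Hom(-,\omega_D)$, we see that $\omega_D$ is a direct summand of
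$F^e_*(\omega_D(mH))$. Both assertions follow.

Let $p=0$. The Kawamata-Viehweg theorem ([KMM], Thm.~1-2-3) says that an integral
divisor $K_D+\Delta+H'$ has no higher direct images if $H'$ is a $\rho$-ample
${\bf Q}$-divisor and $\Delta$ has simple normal crossings and coefficients in
$[0,1)$. For small rational $\epsilon>0$ it applies to
\[
-X_-=K_D+(\partial-X_--\epsilon H)+(M+\epsilon H),
\]
and, when $X_-=\partial$, to $K_D=K_D+(-\epsilon H)+\epsilon H$.
\end{proof}

\begin{cor}\label{rational}
If $\rho:D\to S\subset\F_P$ is a Demazure resolution, then
$R^j\rho_*\O_D=R^j\rho_*\omega_D=0$ for $j>0$.
\end{cor}

\begin{proof}
For $\O_D$ take $H=H_D$. For $\omega_D$, let $N$ be the pull-back of a hypersurface
section of $S$ containing $\rho(\partial)$. The linear system $|N-\partial|$ is not
empty. Since ${\rm Pic}(D)$ is discrete, $L^+B$ acts on it, and by Borel's theorem
there is a fixed divisor. This divisor does not meet the open orbit. Hence $N$ is
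linearly equivalent to a divisor $Z=\sum z_iX_i$ with all $z_i>0$. Now take
$H=H_D-mZ$ with $m$ large.
\end{proof}

\subsection{}
Let $\nu_w:\ti S_w\to S_w$ be the normalization. If $\ti w$ is a reduced word for
$w$, then $\ti S_w=\Spec\pi_*\O_D$.

\begin{prop}\label{norm}
a) The morphism $\nu_w$ is bijective on $k$-points.

b) For any $v,w\in W$ there are $w'\in W$, a morphism $\ti S_v\to\ti S_{w'}$ and a
closed immersion $\ti S_w\to\ti S_{w'}$, both over $\F$.
\end{prop}

\begin{proof}
a) We show by induction that $\pi:D\to S_w$ has connected fibers. Let
$\pi':D'\to S_{ws_n}$ be the product morphism, and let $\ell$ be the line of type
$s_n$ through $x\in S_w(k)$. Then $f$ maps $\pi^{-1}(x)$ homeomorphically onto
$\pi'^{-1}(\ell\cap S_{ws_n})$. As $S_{ws_n}$ is a closed union of orbits, its
intersection with $\ell$ is a point or all of $\ell$. Since $\pi'$ is proper and
surjective with connected fibers, the inverse image of this intersection is
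connected.

b) A subword of $\ti w$ which is a reduced word for $v\leq w$ defines a subvariety
$Z\subset D$, and $\pi_*\O_D\to\pi_*\O_Z$ defines a morphism $\ti S_v\to\ti S_w$
over $\F$. If $v=ws_n$ and $Z=X_n$, this is a closed immersion. Indeed, $(f,\pi)$ is
injective, hence finite, so $E$ is $\pi$-ample. Lemma \ref{van} with $H=mE-X_n$, for
$m$ large, gives $R^1\pi_*\O(-X_n)=0$, and so $\pi_*\O_D\to\pi_*\O_{X_n}$ is
surjective.

Now let $v,w$ be arbitrary. Multiply $w$ on the right by the successive letters of a
reduced word for $v$, skipping those which would decrease the length. The result
$w'$ satisfies $v\leq w'$, and it has a reduced word which begins with one for $w$.
By the above it has the required properties.
\end{proof}

\section{Loops over rings of dimension one}\label{loops}

In this section $A$ is a noetherian local $k$-algebra of dimension at most one, and
$R=A((t))$. Then $R$ is a noetherian $K$-algebra of dimension at most one, because
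$A[[t]]$ is local of dimension at most two and $t$ lies in its maximal ideal. If
$K'=k((u))$ is a finite extension of $K$, then $R\otimes_KK'=A((u))$, and likewise
for any $k$-algebra in place of $A$. Thus a group over $K'$ and its Weil restriction
to $K$ have the same loop group.

\subsection{}\label{4a}
We will study the following class of loops.

\begin{Definition}
An element $g\in LG(A)=G(R)$ is \emph{liftable} if it is the image of an element of
$LG(A^\sharp)$ under a homomorphism of $k$-algebras $A^\sharp\to A$, where
$A^\sharp$ is a normal domain (not necessarily noetherian).
\end{Definition}

The liftable elements form a subgroup, since over the algebraically closed field $k$
the tensor product of two normal domains is a normal domain. They are preserved by
homomorphisms of groups over $K$. The elements of $G(K)$ are liftable. Let $U^\pm$
be the unipotent radicals of two opposite Borel subgroups containing $T$. These are
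split unipotent groups, and so are affine spaces over $K$. Taking for $A^\sharp$ a
polynomial ring which surjects onto $A$, we see that the elements of $U^\pm(R)$ are
liftable.

\begin{prop}\label{key}
If $G$ is semi-simple and simply connected, then every element of $G(R)$ is
liftable.
\end{prop}

The proof needs two lemmas. The first is a variant of Kleiman's theorem on general
translates, and is the only place where $\dim A\leq1$ is used.

\begin{lemma}\label{move}
Let $G$ be semi-simple and simply connected, and let $Z\subset G$ be closed of
codimension at least two. For each $g\in G(R)$ there is $\gamma\in G(K)$ such that
the image of $\gamma g:\Spec R\to G$ does not meet $Z$.
\end{lemma}

\begin{proof}
As $T$ is induced, the big cell $\Omega=U^-TU^+$ is isomorphic to an open subset of
an affine space over $K$. So $\Omega(K)$ is dense in $G$, and remains so after any
field extension. Hence the closed sets $\gamma^{-1}Z$, $\gamma\in\Omega(K)$, have
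empty intersection, and the same holds for finitely many of them, given say by
$\gamma_1,\dots,\gamma_r$. By interpolation there are an open subset
$C\subset{\bf A}^1_K$ and a morphism $c:C\to\Omega$ with all $\gamma_i\in c(C(K))$.

Let $Y$ be the closure of $c(C)^{-1}Z$. Then $\dim Y\leq\dim Z+1<\dim G$. After
translating $g$ by an element of $\Omega(K)$, we may assume that it maps the
finitely many generic points of $\Spec R$ outside $Y$. Then $g^{-1}(Y)$ is finite.
If $x\notin g^{-1}(Y)$, then $c(s)g(x)\notin Z$ for all $s\in C(K)$. If
$x\in g^{-1}(Y)$, the condition $c(s)g(x)\in Z$ is closed in $s$ and fails when
$c(s)$ is a suitable $\gamma_i$, so it holds for only finitely many $s$. Thus
$\gamma=c(s)$ will do for almost all $s\in C(K)$.
\end{proof}

\subsection{}
The second lemma produces the normal rings. As usual, a tuple of elements of a ring
is called unimodular if it generates the unit ideal.

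\begin{lemma}\label{pair}
Let $K'=k((u))$ be an extension of $K$ of degree $e\leq2$, and let $c\in K'$. Let
$(x,y)$ be a unimodular pair in $A((u))$ with $x\in c+A((t))$. Then there are a
normal domain $A^\sharp$ over $k$ and a homomorphism $A^\sharp\to A$ such that
$(x,y)$ is the image of a unimodular pair $(x^\sharp,y^\sharp)$ in $A^\sharp((u))$
with $x^\sharp\in c+A^\sharp((t))$.
\end{lemma}

\begin{proof}
Multiplying $c$, $x$, $y$ by a power of $t$, we may assume that they are power
series. Then $x\beta+y\alpha=u^{N-1}$ for some $\alpha,\beta\in A[[u]]$ and some
$N=en>0$. Let $V$ be the $k$-scheme of quadruples $(x,y,\alpha,\beta)$ of power
series modulo $u^N$ such that $x-c$ is a power series in $t$ and
\begin{equation}\label{eq}
x\beta+y\alpha\equiv u^{N-1}\pmod{u^N}.
\end{equation}
It is defined by $N$ equations in an affine space of dimension $n+3N$, so its
components have dimension at least $d=n+2N$. We claim that $V$ is normal.

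Let $V_{a,b}$ be the locus where $x$ and $y$ have $u$-adic orders
$a,b\in\{0,\dots,N\}$. It is empty unless $\min(a,b)<N$. The condition on $(x,y)$
has codimension at least $\lceil a/e\rceil+b$. For fixed $(x,y)$, the solutions
$(\alpha,\beta)$ of (\ref{eq}) form an affine space of dimension $N+\min(a,b)$.
Therefore
\begin{equation}\label{dim}
\dim V_{a,b}\leq d-\lceil a/e\rceil-(b-\min(a,b)) .
\end{equation}
In particular $V$ is a complete intersection of dimension $d$. The differential of
(\ref{eq}) is
\[
(\dot x,\dot y,\dot\alpha,\dot\beta)\longmapsto
\beta\dot x+\alpha\dot y+y\dot\alpha+x\dot\beta ,
\]
where $\dot x\in k[[t]]/(t^n)$ and $\dot y,\dot\alpha,\dot\beta\in k[[u]]/(u^N)$. It
is surjective if one of $x$, $y$, $\alpha$ is a unit, and also if $b=1$ and $\beta$
is a unit. So $V$ is smooth where $a=0$ or $b=0$. By (\ref{dim}) the other strata
have codimension at least two, unless $1\leq b\leq a\leq e$, when the codimension is
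at least one. In that case there are two possibilities:
\begin{itemize}
\item[(i)] $a=b$. Then (\ref{eq}) can be solved for $\beta$ with $\alpha=1$.
\item[(ii)] $a=2$, $b=1$. Then (\ref{eq}) can be solved for $\alpha$ with $\beta=1$.
\end{itemize}
In both cases the affine space over each $(x,y)$ meets the smooth locus of $V$.
Hence $V$ is smooth in codimension one, and it is normal by Serre's criterion.

Our quadruple defines a morphism $\Spec A\to V$. As $A$ is local, it factors through
a connected component $\Spec A_0$ of $V$, and $A_0$ is a normal domain. Let
$A^\sharp$ be obtained from $A_0$ by adjoining one indeterminate for each of the
remaining coefficients of $x-c$, $y$, $\alpha$, $\beta$. We obtain power series
$x^\sharp,y^\sharp,\alpha^\sharp,\beta^\sharp$ over $A^\sharp$, and a homomorphism
$A^\sharp\to A$ taking them to the given ones. Finally,
$x^\sharp\beta^\sharp+y^\sharp\alpha^\sharp$ lies in $u^{N-1}(1+uA^\sharp[[u]])$, so
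it is a unit of $A^\sharp((u))$.
\end{proof}

\subsection{}
We now prove Proposition \ref{key}, by induction on $\dim G$ and for all $K$ at once.
Since $G$ is a product of Weil restrictions of absolutely simple groups, we may
assume that it is absolutely simple. Let $g\in G(R)$. We are free to multiply $g$ on
either side by liftable elements, and in particular to apply Lemma \ref{move}.
\smallskip

A. \emph{The case $G=SL_2$.} Lift the first column of $g$ by Lemma \ref{pair}, with
$e=1$ and $c=0$, and complete the lifted column to an element of
$SL_2(A^\sharp((t)))$. The image of this element in $G(R)$ lies in $gU^+(R)$. Hence
$g$ is liftable.
\smallskip

B. \emph{The case $G=SU_3$.} Let $K'=k((u))$ be the separable quadratic extension
splitting $G$, with conjugation $a\mapsto\bar a$. We realize $G$ as the special
unitary group of the isotropic skew-hermitian form
\[
x\bar z'-z\bar x'+(u-\bar u)\,y\bar y'
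\]
on the triples $(x,y,z)\in K'^3$. It contains the $K$-group $SL_2$, acting on
$(x,z)$. Write $x=x_0+x_1u$ and $z=z_0+z_1u$. Then $(x,y,z)$ is isotropic if and
only if
\begin{equation}\label{quadric}
x_0z_1-x_1z_0=y\bar y .
\end{equation}
Let $Q$ be the open subscheme of unimodular vectors in this $5$-dimensional quadric
over $K$. Taking the first column makes $G$ a $U^+$-torsor over $Q$. (Over $K'$ this
is the usual description of $SL_3/U^+$ as the space of pairs consisting of a non-zero
vector and a non-zero linear form vanishing on it.) As $U^+$ is split unipotent, the
torsor is trivial over any affine scheme mapping to $Q$.

The locus $x_1=z_1=0$ in $Q$ has dimension at most $3$, since $y\bar y=0$ on it. By
Lemma \ref{move} we may therefore assume that, for the first column of $g$, the pair
$(x_1,z_1)$ is unimodular in $R$. Multiplying $g$ on the left by an element of
$SL_2(R)$, which is liftable by case A, we arrange that $(x_1,z_1)=(1,0)$. By
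(\ref{quadric}) the first column is then
\[
(x,\ y,\ -y\bar y),\qquad x\in u+A((t)),
\]
and so the pair $(x,y)$ is unimodular in $A((u))$. Lift it by Lemma \ref{pair}, with
$e=2$ and $c=u$. The vector $(x^\sharp,y^\sharp,-y^\sharp\bar y^\sharp)$ is
unimodular and satisfies (\ref{quadric}), so it is the first column of an element of
$G(A^\sharp((t)))$. The image of this element lies in $gU^+(R)$, and $g$ is liftable.
\smallskip

C. \emph{The remaining cases.} Let $\alpha$ be the simple root at an end of the
absolute Dynkin diagram, and let $K'$ be its field of definition. As $G\neq SU_3$,
the Galois conjugates of $\alpha$ are pairwise orthogonal, so they define a subgroup
$\Res_{K'/K}SL_2\subset G$. By case A, its group of $R$-points $SL_2(R')$, where
$R'=R\otimes_KK'$, consists of liftable elements. Let
$s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in SL_2(K')\subset G(K)$.

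Let $\varpi$ be the fundamental weight belonging to $\alpha$, and let
$\Delta\in K'[G]$ be the corresponding highest weight matrix coefficient, which on
the big cell $U^-TU^+$ is $\varpi$ applied to the middle factor. Its zero set is the
closure of the Bruhat cell $U^-s_\alpha TU^+$, an irreducible divisor. The copy of
$SL_2$ belonging to $\alpha$ acts through its standard representation on the span of
the highest weight vector $v$ and of $sv$, and the conjugate copies fix $v$. Hence
\begin{equation}\label{minor}
\Delta(gh)=h_{11}\Delta(g)+h_{21}\Delta(gs),\qquad h=(h_{ij})\in SL_2(R').
\end{equation}
The function $g'\mapsto\Delta(g's)$ takes the value $1$ at the point $s^{-1}$ of the
divisor $\Delta=0$. So the common zeros of these two functions have codimension at
least two in $G_{K'}$. Applying Lemma \ref{move} to their image in $G$, we may assume
that $(\Delta(g),\Delta(gs))$ is unimodular in $R'$. By (\ref{minor}), after replacing
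$g$ by a suitable $gh$, we have $\Delta(g)=1$. Then all Galois conjugates of $\Delta$
take the value $1$ on $g$.

Let $G_1$ be the standard Levi subgroup obtained by deleting the conjugates of
$\alpha$ from the diagram, and let $V^\pm\subset U^\pm$ be the unipotent radicals of
the two associated parabolic subgroups. The conjugates of $\Delta$ are all invertible
precisely on the open cell $V^-\times G_1\times V^+$. There they are given by the
conjugates of $\varpi$, which form a basis of the character group of $G_1$. It follows
that
\[
g\in V^-(R)\cdot G_{1,{\rm der}}(R)\cdot V^+(R).
\]
The group $G_{1,{\rm der}}$ is simply connected and of smaller dimension than $G$. So
$g$ is liftable, by \ref{4a} and induction. \qed

\section{The proof of Theorems \ref{main} and \ref{red}}\label{proofmain}

\subsection{}\label{5a}
For Theorem \ref{main} we may assume, by Proposition \ref{sc}, that $G$ is semi-simple
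and simply connected. We first show that $S_w\subset\F$ is normal. We may assume that
$w\neq1$. Let $(\O,\mathfrak m)$ be the completed local ring of $S_w$ at a closed
point, and let $(\ti\O,\mathfrak n)$ be that of $\ti S_w$ at the unique point above it
(Proposition \ref{norm} a)). Then $\ti\O$ is a reduced finite extension of $\O$, and
we must show that $\O=\ti\O$.
\smallskip

\emph{Step 1. The choice of a curve.} Consider the ideals $J\subset\ti\O$ which are
finite intersections of primes $\mathfrak p$ with $\dim\ti\O/\mathfrak p=1$. These
primes are the closed points of the punctured spectrum, and they are dense. So the
intersection of all the $J$ is zero. By Chevalley's lemma, each power of $\mathfrak n$
contains some $J$. (Indeed, among the images of the $J$ in $\ti\O/\mathfrak n^r$ there
is a smallest one, $I_r$. The maps $I_{r+1}\to I_r$ are surjective, and
$\varprojlim I_r\subset\bigcap J=0$, since ideals are closed. Hence all $I_r$ vanish.)

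Choose $J\subset\mathfrak m\ti\O$. Set $\ti A=\ti\O/J$, and let $A\subset\ti A$ be the
image of $\O$. By Nakayama's lemma it suffices to prove that $A=\ti A$. Both rings are
reduced complete local rings of dimension one with residue field $k$.
\smallskip

\emph{Step 2. Lifting the curve.} Since $A$ is strictly henselian, the morphism
$\Spec A\to S_w\subset\F$ comes from an element of $LG(A)$. By Proposition \ref{key}
it factors as
\[
\Spec A\longrightarrow\Spec A^\sharp\longrightarrow\F
\]
with $A^\sharp$ a normal domain. The generic point of $\Spec A^\sharp$ maps to some
orbit $C_v$, so $\Spec A^\sharp$ maps to $S_v$. This morphism lifts to $\ti S_v$ at the
generic point, since $C_v$ is smooth. The lift extends to $\Spec A^\sharp$, since
$\nu_v$ is finite and $A^\sharp$ is integrally closed. With $w'$ as in Proposition
\ref{norm} b), we obtain a morphism $\Spec A\to\ti S_{w'}$ over $\F$.
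\smallskip

\emph{Step 3. Conclusion.} The two morphisms
\[
\Spec\ti A\to\Spec A\to\ti S_{w'},\qquad
\Spec\ti A\to\ti S_w\hookrightarrow\ti S_{w'}
\]
have the same composition with $\nu_{w'}$. By Proposition \ref{norm} a), the diagonal
of $\nu_{w'}$ is a surjective closed immersion. As $\ti A$ is reduced, the two
morphisms are therefore equal. The second one induces a surjection from the completed
local ring of $\ti S_{w'}$ onto $\ti A$, and the first one shows that this surjection
factors through $A$. Hence $A=\ti A$, and $S_w$ is normal.

\subsection{}
Now let $S\subset\F_P$ be any Schubert variety. Its inverse image in $\F$ is smooth
over $S$ with connected fibers. It is thus reduced, irreducible and $L^+B$-stable, so
it is one of the $S_w$. By \ref{5a} it is normal, and hence so is $S$.

Let $\rho:D\to S$ be a Demazure resolution. By normality $\rho_*\O_D=\O_S$, and by
Corollary \ref{rational} $S$ has rational singularities. If $p>0$, applying $\rho_*$ to
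the splitting of Proposition \ref{fsplit} gives a splitting of $S$. It is compatible
with the images of the intersections of the $X_i$, and these include all Schubert
varieties contained in $S$. This proves Theorem \ref{main}. \qed

\subsection{}
We turn to Theorem \ref{red}. As in [P-R], we test reducedness on artinian points. Let
$A$ be an artinian local $k$-algebra with algebraically closed residue field $k'$.
Since $k$ is perfect, we can regard $k'$ as a $k$-subalgebra of $A$. Any $g\in LG(A)$
is a product $g_0g_1$, where $g_0\in LG(k')$ and $g_1$ is trivial modulo a nilpotent
ideal of $A((t))$. Under our hypothesis $G_\scn\to G$ is \'etale, so $g_1$ comes from
$LG_\scn(A)$. By Proposition \ref{key}, $g$ is liftable. Hence every morphism
$\Spec A\to\F_P$ factors through an integral affine scheme, and so through a reduced
closed subscheme of finite type of $\F_P$.

Let $Z\subset\F_P$ be a closed subscheme of finite type. By primary decomposition, $Z$
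is the scheme-theoretic image of a finite disjoint union of artinian local schemes.
After a flat extension we may assume that their residue fields are algebraically
closed. So $Z$ is contained in a reduced closed subscheme of finite type. Thus $\F_P$
is the union of its reduced closed subschemes. The inverse images of these in $LG$ are
reduced, since $L^+P$ is an inverse limit of smooth groups, and they exhaust $LG$. \qed

\begin{Remark}
Suppose that $k$ is only perfect. The formation of $\F_P$, and of the reduced closure
of the orbit of a rational point, commutes with base change to $\bar k$. Reducedness,
normality and the existence of a Frobenius splitting descend from $\bar k$. So both
theorems hold over $k$, the assertion on rational singularities being understood
geometrically.
\end{Remark}

\end{document}
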